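\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bmo}{{\rm BMO}}
\newcommand{\vmo}{{\rm VMO}}

\begin{document}

\title[Weak-star convergence by the maximum principle]{Weak-star convergence in multiparameter Hardy spaces by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Pipher--Treil theorem that a bounded, almost everywhere convergent sequence in the multiparameter Hardy space $H^1$ converges weak-star. The tools are the maximum principle and Fatou's lemma.
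\end{abstract}

\maketitle

\section{Introduction}

A bounded sequence in $L^1$ can tend to zero almost everywhere while its mass concentrates at a point, so that its pointwise and distributional limits differ. Jones and Journ\'e \cite{JJ} showed that this cannot happen in the Hardy space $H^1$, the dual of $\vmo$. Their theorem is used in the work of Coifman, Lions, Meyer and Semmes \cite{CLMS} on compensated compactness, where div-curl products and other expressions with cancellation are shown to lie in $H^1$. For analytic functions there is a related circle of results going back to Khinchin and Ostrowski (see \cite{CM}).

Pipher and Treil \cite{PT} extended the Jones--Journ\'e theorem to products $X=\R^{n_1}\times\dots\times\R^{n_d}$, with any $d\ge1$ and $n_i\ge1$. The purpose of this note is to give a simpler proof of their result.

\begin{thm}[Pipher--Treil]\label{thm:main}
Let $f_n\in H^1(X)$ satisfy $\|f_n\|_{H^1}\le1$, and let $f_n\to f$ almost everywhere. Then $f\in H^1(X)$, $\|f\|_{H^1}\le1$, and
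\[
\int_X f_n\p\,dx\longrightarrow\int_X f\p\,dx\qquad\text{for every }\p\in\vmo(X).
\]
\end{thm}

The proofs in \cite{JJ} and \cite{PT}, and the extension to spaces of homogeneous type in \cite{LLW}, work on the $\bmo$ side. Following Coifman and Rochberg \cite{CR}, they construct a logarithmic cutoff $\tau$ of the set where $f_n$ is far from $f$, and then show that $\p\tau$ is small in $\bmo$. In several parameters this is a Carleson condition over all open sets. Its verification in \cite{PT} uses product $A_1$ weights, little $bmo$ and the John--Nirenberg inequality, a slicing lemma, an induction on $d$, and the theorem that recovers product $\bmo$ from dyadic $\bmo$.

We need none of these, nor the one-parameter theorem. We leave the test function alone and truncate $f_n$. Let $T_\la$ denote truncation at height $\la$, and let $k$ be a product Poisson kernel. The maximum principle gives
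\begin{equation}\label{eq:trunc}
\sup_n\int_A^\infty\Bigl|\int_X (f_n-T_\la f_n)\,k\,dx\Bigr|\,\frac{d\la}{\la}<\infty
\end{equation}
for some $A>0$. Truncations pass to the limit by bounded convergence, and since $\int_A^\infty d\la/\la=\infty$, this bound leaves no room for a loss of mass. The argument is the same for every $d$.

The ideas behind \eqref{eq:trunc} are classical in one parameter. On the circle, with $k=1$, a condition of this type appears in the description of rearrangements of $H^1$ functions by Tsereteli \cite{Ts} and Davis \cite{D}. Controlling a truncation error by the tail of a maximal function is the idea underlying Aleksandrov's work on the $A$-integral \cite{A} and the martingale criterion of Az\'ema, Gundy and Yor \cite{AGY}. The use of the Poisson integral of an exceptional set as a barrier goes back to Calder\'on \cite{C} (see also \cite{BGS}). What we add is the observation that \eqref{eq:trunc} implies the convergence theorem, and a proof of \eqref{eq:trunc} that is insensitive to the number of parameters.

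Section~\ref{sec:def} contains the definitions and the form of the maximum principle that we use. In Section~\ref{sec:proof} we deduce Theorem~\ref{thm:main} from Lemmas~\ref{lem:limit} and~\ref{lem:max}, with $H^1$ normed by the Poisson maximal function. We then check that the theorem holds, with the same constant $1$, for the square function norms, including the dyadic one written down in \cite{PT}.

\section{Definitions}\label{sec:def}

We write $C_0$ for the continuous functions vanishing at infinity, and $C_c^\infty$ for the smooth functions of compact support. Constants $C$ depend only on $n_1,\dots,n_d$. For a real function $f$ and $\la>0$, put
\[
T_\la f=\max\{-\la,\min\{f,\la\}\}.
\]

\begin{defn}[Poisson integrals]
For $t\in[0,\infty)^d$, let $P_t$ be the tensor product of the Poisson kernels of $\R^{n_i}$ at heights $t_i$, the kernel at height $0$ being the unit mass at the origin. Put $P[f](x,t)=(P_t*f)(x)$. We write $t>0$ if all $t_i>0$, and in that case set
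\[
B(x,t)=\{y\in X: |y_i-x_i|<t_i,\ i=1,\dots,d\}.
\]
\end{defn}

Each $P_t$ is positive and of mass $1$, $P_s*P_t=P_{s+t}$, and $P_t\in C_0(X)$ when $t>0$. By translation and scaling,
\begin{equation}\label{eq:box}
P[\chi_{B(x,t)}](x,t)=c_0>0,
\end{equation}
where $c_0$ does not depend on $x$ or $t$.

Let $D=X\times[0,\infty)^d$, a product of closed half-spaces. If $F\in C_0(X)$, then $P[F]\in C_0(D)$. Indeed, for tensor products this is the classical fact about one half-space, and their span is uniformly dense in $C_0(X)$.

\begin{prop}[Maximum principle]\label{prop:mp}
Let $F\in C_0(X)$ be real. If $P[F]$ has a positive local maximum, relative to $D$, at $(x,t)$, then $t=(0,\dots,0)$.
\end{prop}

\begin{proof}
Suppose $t_i>0$, and freeze all variables except $(x_i,t_i)$. We get a harmonic function on an open half-space with a local maximum. It is therefore a positive constant, which contradicts $P[F]\in C_0(D)$.
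\end{proof}

\begin{defn}[Product $H^1$]
The nontangential maximal function of $f\in L^1(X)$ is
\[
Nf(x)=\sup\{|P[f](y,t)|: t>0,\ x\in B(y,t)\}.
\]
The space $H^1(X)$ consists of those $f\in L^1(X)$ for which $\|f\|_{H^1}:=\|Nf\|_1$ is finite. (See \cite{GS} and the survey \cite{CF2}.)
\end{defn}

Since $|P_t*f|\le Nf$ and $P_t*f\to f$ in $L^1$ as $t\to0$, we have $\|f\|_1\le\|f\|_{H^1}$.

\begin{defn}[Product $\vmo$]
The space $\vmo(X)$ is the closure of $C_c^\infty(X)$ in the product $\bmo$ space of Chang and Fefferman.
\end{defn}

\begin{rem*}
One has $(H^1)^*=\bmo$ \cite{CF} and $\vmo^*=H^1$ \cite{LTW}. The integrals in Theorem~\ref{thm:main} stand for this duality pairing, which is the ordinary integral when $\p\in C_c^\infty$. All we use about these spaces is that the pairing is bounded, so that for a bounded sequence in $H^1$ with limit in $H^1$ it suffices to test on $C_c^\infty$.
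\end{rem*}

\section{Proof of the main result}\label{sec:proof}

\begin{lem}\label{lem:limit}
Let $f_n$ be real functions, bounded in $L^1$, with $f_n\to f$ a.e. Let $k\in L^1\cap L^\infty$, and suppose that \eqref{eq:trunc} holds for some $A>0$. Then $\int f_nk\,dx\to\int fk\,dx$.
\end{lem}

\begin{proof}
By Fatou's lemma, $f\in L^1$. Let $\ell$ be any limit point of the bounded sequence $\int f_nk\,dx$. For each $\la$ we have $\int(T_\la f_n)k\,dx\to\int(T_\la f)k\,dx$ by dominated convergence. So Fatou's lemma, applied to \eqref{eq:trunc} along a subsequence, gives
\[
\int_A^\infty\Bigl|\ell-\int(T_\la f)k\,dx\Bigr|\,\frac{d\la}{\la}<\infty .
\]
The absolute value tends to $|\ell-\int fk\,dx|$ as $\la\to\infty$, so this number must be $0$.
\end{proof}

\begin{lem}\label{lem:max}
Let $f\in H^1(X)$ be real, let $z=(x,t)$ with $t>0$, and let $\la>|P[f](z)|$. Then, with $\Om=\{Nf\ge\la\}$,
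\begin{equation}\label{eq:key}
\bigl|P[f-T_\la f](z)\bigr|\le\frac{2\la}{c_0}\,P[\chi_\Om](z).
\end{equation}
\end{lem}

\begin{proof}
Let $s=(\e,\dots,\e)$ with $\e>0$, and put $g=P_s*f$, $h=P_s*\chi_\Om$. Both belong to $C_0(X)$, since $f,\chi_\Om\in L^1$. We claim that
\[
w:=P\Bigl[g-T_\la g-\frac{2\la}{c_0}h\Bigr]\le0\qquad\text{on }K:=\{\zeta\in D:|P[g](\zeta)|\le\la\}.
\]
If not, then, as $w\in C_0(D)$ and $K$ is closed, $w|_K$ attains a positive maximum at some point $\zeta=(y,r)$. There are two cases.

\medskip
\noindent (i) $|P[g](\zeta)|=\la$. This says that $|P[f](y,r+s)|=\la$, so $B(y,r+s)\subset\Om$. By \eqref{eq:box}, $P[h](\zeta)=P[\chi_\Om](y,r+s)\ge c_0$. Hence $w(\zeta)\le\la+\la-2\la=0$.

\medskip
\noindent (ii) $|P[g](\zeta)|<\la$. Now $K$ is a neighborhood of $\zeta$ in $D$, so $r=0$ by Proposition~\ref{prop:mp}. Then $|g(y)|<\la$, so $g(y)=T_\la g(y)$ and $w(\zeta)=-2\la h(y)/c_0\le0$.

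\medskip
Both cases contradict $w(\zeta)>0$, and the claim follows.

As $\e\to0$, the functions $g$, $T_\la g$, $h$ tend in $L^1$ to $f$, $T_\la f$, $\chi_\Om$, so their Poisson integrals converge at $z$. In particular $z\in K$ for small $\e$, and $w(z)\le0$ gives in the limit \eqref{eq:key} without the absolute value. Replacing $f$ by $-f$ gives the other half.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\|f_n\|_1\le1$, and so $\|f\|_1\le1$. Fix $z=(x,t)$ with $t>0$. We first show that
\begin{equation}\label{eq:conv}
P[f_n](z)\to P[f](z).
\end{equation}
For this we may treat real and imaginary parts separately, so assume that the $f_n$ are real. Put $k=P_t(x-\cdot)$ and $A=\|k\|_\infty$. Then $|P[f_n](z)|\le A$, so Lemma~\ref{lem:max} applies for all $\la>A$, and
\[
\int_A^\infty\Bigl|\int(f_n-T_\la f_n)k\Bigr|\,\frac{d\la}{\la}
\le\frac{2A}{c_0}\int_0^\infty|\{Nf_n\ge\la\}|\,d\la\le\frac{2A}{c_0}.
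\]
Lemma~\ref{lem:limit} now gives \eqref{eq:conv}.

By \eqref{eq:conv}, $Nf\le\liminf Nf_n$ everywhere. Thus $f\in H^1$ and $\|f\|_{H^1}\le1$, by Fatou's lemma.

Finally, for $\p\in C_c^\infty$ and $t>0$,
\[
\Bigl|\int(f_n-f)\p\,dx\Bigr|\le\int|P_t*(f_n-f)|\,|\p|\,dx+2\|\p-P_t*\p\|_\infty .
\]
The first term on the right tends to $0$ as $n\to\infty$, by \eqref{eq:conv} and bounded convergence. The second does not depend on $n$ and tends to $0$ with $t$. So $\int f_n\p\,dx\to\int f\p\,dx$ for $\p\in C_c^\infty$, and hence, since $\|f_n-f\|_{H^1}\le2$, for all $\p\in\vmo$.
\end{proof}

\begin{rem*}
If $H^1$ is given an equivalent norm, only the constant in $\|f\|_{H^1}\le1$ needs checking. For the norm of $\vmo^*$ it follows from weak-star convergence. The radial maximal function, the area integral and the smooth wavelet square function are suprema, square integrals or square sums of quantities $|\int f\psi\,dx|$ with $\psi\in C_0(X)$. Since the $f_n$ are bounded in $L^1$, we have $\int f_n\psi\,dx\to\int f\psi\,dx$ for all such $\psi$. Fatou's lemma therefore gives the constant $1$ for these norms too.
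\end{rem*}

\bigskip

The rest of the note is not needed for Theorem~\ref{thm:main} as proved above. It treats the norm displayed in \cite[Definition 3]{PT}, which is that of the smaller, dyadic Hardy space. We check \eqref{eq:trunc} directly for this norm, without passing through $N$.

For a dyadic cube $Q$, let $\Delta_Q$ be the orthogonal projection onto the functions that are supported on $Q$, are constant on its children, and have mean zero. For a dyadic rectangle $R=Q_1\times\dots\times Q_d$, with $Q_i\subset\R^{n_i}$, put $\Delta_R=\Delta_{Q_1}\otimes\dots\otimes\Delta_{Q_d}$. The dyadic Hardy space consists of the $f\in L^1$ with $\|Sf\|_1<\infty$, where
\[
Sf=\Bigl(\sum_R|\Delta_Rf|^2\Bigr)^{1/2}.
\]
We use the two basic bounds that give Theorem~\ref{thm:main} its meaning for this space (see \cite{Tr}):
\[
\|f\|_1\le C\|Sf\|_1,\qquad\Bigl|\int f\p\,dx\Bigr|\le C\|Sf\|_1\|\p\|_{\bmo}.
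\]
The splitting in the next proof is the standard one from product atomic decompositions (\cite{B}, \cite{CF}; see also \cite[\S1.4.3]{LLWW}). Let $m=n_1+\dots+n_d$.

\begin{lem}\label{lem:dyadic}
Let $f\in L^1$ be real with $\|Sf\|_1\le1$, let $R_0$ be a dyadic rectangle, and let $\la>2^{m+1}/|R_0|$. Then
\[
\Bigl|\int_{R_0}(f-T_\la f)\,dx\Bigr|\le\frac C\la\int_X\min\{Sf,\la\}^2\,dx .
\]
\end{lem}

\begin{proof}
The partial sums of $\sum\Delta_Rf$ have square functions at most $Sf$, and they tend to $f$ in the norm $\|S\cdot\|_1$, hence in $L^1$. So we may assume that the sum is finite.

Put $E=\{Sf>\la\}$, and call $R$ good if $|R\cap E|\le2^{-m-1}|R|$. Let $g=\sum_{R\text{ good}}\Delta_Rf$, and let $U$ be the union of the other dyadic rectangles. Then $f=g$ off $U$, and $|U|\le C|E|$ by Doob's $L^2$ inequality in each variable. The function $\Delta_Rf$ is constant on each of the $2^m$ children of $R$, and if $R$ is good then $E$ covers at most half of each child. Therefore
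\[
\|g\|_2^2=\sum_{R\text{ good}}\|\Delta_Rf\|_2^2\le2\int_{X\setminus E}(Sf)^2\,dx .
\]
Next, $\int_{R_0}\Delta_Rf\,dx=0$ unless $R\supset R_0$, and every such $R$ is good because $|E|\le1/\la$. Thus $\int_{R_0}f\,dx=\int_{R_0}g\,dx$. It remains to integrate the inequality
\[
|g-T_\la f|\le|g-T_\la g|+|T_\la g-T_\la f|\le g^2/\la+2\la\chi_U .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for the dyadic norm]
Let $\|Sf_n\|_1\le1$ and $f_n\to f$ a.e. Since $\int_0^\infty\min\{a,\la\}^2\la^{-2}\,d\la=2a$ for $a\ge0$, Lemma~\ref{lem:dyadic} gives \eqref{eq:trunc}, with $k=\chi_{R_0}$, for the real and imaginary parts of $f_n$. By Lemma~\ref{lem:limit}, $\int_{R_0}f_n\,dx\to\int_{R_0}f\,dx$ for every dyadic rectangle $R_0$. Hence $\Delta_Rf_n\to\Delta_Rf$ pointwise for every $R$, and $\|Sf\|_1\le1$ by Fatou's lemma. Every $\p\in C_c^\infty$ is a uniform limit of linear combinations of the $\chi_{R_0}$, and the $f_n$ are bounded in $L^1$. So $\int f_n\p\,dx\to\int f\p\,dx$ for these $\p$, and by density for all $\p\in\vmo$.
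\end{proof}

\end{document}
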